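# Strong Simulation of Linear Optics in Nearly Optimal Time and Reduced Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give deterministic algorithms that list all $M_n=\binom{n+m-1}{n}$ output amplitudes of $n$ photons in an $m$-mode interferometer. The fastest known method, SLOS, takes time $O(nM_n)$ and memory $O(M_n)$. Its successor LO-SLAP lowers the memory to $2^n$ but takes longer. We improve on both at once. For any fixed $\delta,\varepsilon>0$ and $(1+\delta)n\le m\le n^{O(1)}$, our algorithm takes time $O(n^{\varepsilon}M_n)$, which is optimal up to the factor $n^\varepsilon$. Its memory is $O(1.84^n)$ throughout this range, $O(1.68^n)$ at $m=2n$, and $2^{o(n)}$ whenever $m/n\to\infty$. At $m=n$ we obtain memory $O(1.84^n)$ with time $n^{O(1)}M_n$. The results are asymptotic and hold for every interferometer and every Fock input.

## 1 Introduction

Single photons, linear interferometers and photon counters are enough to perform sampling tasks that are believed to be classically hard [1]. With feed-forward, they are enough for universal quantum computation [2]. The design and validation of such devices rely on classical simulation. A *weak* simulator draws samples from the output distribution, and a *strong* simulator computes the output amplitudes. We consider strong simulation of the entire output state.

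Each amplitude is a matrix permanent [3], and permanents are #P-hard [4]. One can evaluate them separately, with Ryser's formula [5] or its refinement for repeated rows [6, 7]. This needs little memory, but the average cost per amplitude is exponential when $m\ge n$. The recent $(2-\varepsilon)^n$ algorithm for the permanent [8] also has exponential cost per amplitude.

The SLOS algorithm of Heurtel, Mansfield, Senellart and Valiron [9] shares work between outputs by inserting the photons one at a time. It spends $O(n)$ operations per amplitude and stores the whole state. Its authors ask how far this memory can be reduced, and how much a permanent-based method can gain from extra memory. Goubault de Brugière and Heurtel [10] gave a first answer with LO-SLAP, which traverses a lattice of partial derivatives in memory $2^n$. For fixed $m/n$, its operation count exceeds that of SLOS by an exponential factor. They also propose to prune the traversal with Steiner trees, which is the closest precursor of our approach. A recent study [11] still bases its strong simulators on SLOS and finds memory to be the limit. To our knowledge, no earlier method spends $o(n)$ operations per amplitude on general instances with $m\ge n$, and none combines polynomial cost per amplitude with memory $(2-\Omega(1))^n$.

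**Contributions.**

- A cover of the Fock basis by *cones*, the sets of states obtained by adding $k$ photons to a fixed state. Its size is within a polynomial factor of the counting bound.
- An algorithm `CONE_mem`, which gives a trade-off between time and memory (Theorem 1). It reaches polynomial time per amplitude with memory $O(1.84^n)$ at $m=n$.
- An algorithm `CONE_fast`, which spends $O(n^\varepsilon)$ operations per amplitude when $m\ge(1+\delta)n$, with the same memory exponent (Theorem 2). It is polynomially faster than SLOS and uses exponentially less memory than LO-SLAP.

**Plan.** Section 2 fixes the notation and states the problem and the results. Section 3 gives the algorithms and their analysis, summarised in Table 1. Section 4 describes the index structures, and Section 5 compares the bounds with earlier ones. Section 6 concludes.

## 2 Simulating Linear Optical Circuits

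### 2.1 Formalism and Notation

We consider $n$ photons in $m\ge n$ modes and put $\theta=m/n$. Logarithms are in base 2, and $n$ is assumed large enough in terms of the fixed constants.

A Fock state is a vector $t\in\mathbb N^m$. We write $|t|=\sum_i t_i$ and $t!=\prod_i t_i!$, and $c\le t$ is the componentwise order. The state $e_i$ has one photon, in mode $i$. For a set $A$ of $a$ modes, $\mathcal F^d(A)$ is the set of states with $d$ photons, all in $A$. Its size is $M_d(a)=\binom{a+d-1}{d}$, and $M_d$ stands for $M_d(m)$. We use

$$1\le\frac{M_{i+1}(a)}{M_i(a)}=\frac{a+i}{i+1}\le a,\qquad \Big(\frac ai\Big)^i\le M_i(a)\le\Big(e\Big(1+\frac ax\Big)\Big)^x\quad(1\le i\le x).\tag{1}$$

Fix a unitary $U$ and an input state $s$ with $n$ photons. Let $W=(w_{iq})$ be the $m\times n$ matrix containing $s_i$ copies of column $i$ of $U$, and let $w_i$ be its $i$th row. Let $W_t$ be the matrix containing $t_i$ copies of $w_i$. The amplitude of an output $t$ is [1, 3]

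$$\frac{P(t)}{\sqrt{s!\,t!}},\qquad\text{where }P(t)=\operatorname{Perm}(W_t).\tag{2}$$

For $n\le a\le m$, let $k(a)$ be the least $k$ with $M_k(a)\ge 2^n$, and put $k^*=k(m)$. Then

$$n/\log m\le k(a)\le 0.3\,n.\tag{3}$$

The lower bound follows from $M_k(a)\le m^k$. The upper bound follows from Stirling's formula, which gives $M_{\lfloor0.3n\rfloor}(n)\ge2^{1.01n}$.

### 2.2 Two Classical Tools

**Greedy Covers** (Lovász [12]). Consider a family of subsets of a finite set, each of size at most $\Delta$. Suppose they carry nonnegative weights of total $T$, and that the sets containing any given point have total weight at least 1. Then the greedy algorithm covers all the points with at most $(1+\ln\Delta)T$ sets.

**Batched Matrix Products** (Lotti and Romani [13]). For every $\varepsilon>0$ there is an integer $\beta$ such that an $n\times n$ matrix and an $n\times n^\beta$ matrix can be multiplied in $O(n^{\beta+1+\varepsilon})$ operations. The algorithm applies a fixed bilinear scheme recursively. This fact also follows from [14, Theorem 1.2], which bounds the exponent of this product by $\beta+1+1/(4\beta)$.

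### 2.3 The Enumeration Problem

**Problem 1: Full Amplitude Enumeration.** Given $U$ and $s$, output the amplitude of every $t\in\mathcal F^n([m])$ exactly once, in any order.

We use a random access machine whose words hold a complex number or an address. Arithmetic, square roots and zero tests have unit cost. Time includes all precomputation and bookkeeping. Memory excludes the output stream, as in [10]. Each amplitude comes with its Fock state, specified by pointers to its restrictions to two complementary sets of modes.

Enumeration suffices to compute the expectation of any function of the photon counts, or the distance between the ideal distribution and an experimental one. Any solution takes time at least $M_n$.

**Theorem 1.** *Fix $C\ge1$ and $\eta>0$. For $n\le m\le Cn$ and $\eta n\le k\le n/2$, Problem 1 can be solved in time $n^{O(1)}M_n(1+2^n/M_k)$ and memory $n^{O(1)}\binom nk$. In particular, it can be solved in time $n^{O(1)}M_n$ and memory $n^{O(1)}\binom n{k^*}$.*

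**Theorem 2.** *Fix $C,\delta,\varepsilon>0$, and put $\ell=\lceil\log(\theta\log n)\rceil$. For $(1+\delta)n\le m\le n^C$, Problem 1 can be solved in time $O(n^\varepsilon M_n)$ and memory $\binom n{k^*}2^{O(n/\ell^2)}$.*

Since $\ell\ge\log\log n$, the last factor is $2^{o(n)}$. We evaluate $\binom n{k^*}$ in Section 5.

## 3 Cone Algorithms

The $M_k$ amplitudes in a cone of radius $k$ are determined by only $\binom nk$ numbers. These numbers can be computed in time about $2^n$, which is recouped once $M_k\ge2^n$. Section 3.1 covers the outputs by few cones, and Section 3.2 treats a single cone. Section 3.3 combines the two. Section 3.4 removes the polynomial overhead by using linear relations between the rows of $W$.

### 3.1 Covering the Fock Basis by Cones

The *cone* with centre $c$ and radius $k$ is $c+\mathcal F^k(A)$. A *cover of radius $k$* of $\mathcal F^d(A)$ is a list of centres in $\mathcal F^{d-k}(A)$, together with a rule that assigns to each $t\in\mathcal F^d(A)$ one entry $c\le t$ of the list. This entry is the *owner* of $t$. Two entries may hold the same state, and they then count as different owners.

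Any cover has at least $M_d(a)/M_k(a)$ entries. Covers are multiset analogues of Turán systems and of insertion-covering codes [15, 16].

**Example.** With three photons in three modes, the cones of radius 1 centred at $|2,0,0\rangle$, $|0,2,0\rangle$ and $|0,0,2\rangle$ contain nine of the ten states. Adding the centre $|1,1,0\rangle$ covers the last one, $|1,1,1\rangle$.

**Lemma 1 (Greedy Cover).** *For $0\le k\le d\le n$, the set $\mathcal F^d(A)$ has a cover of radius $k$ with at most*

$$(k+1)\big(1+\ln M_k(a)\big)\frac{M_d(a)}{M_k(a)}$$

*entries. The cover and a table of owners can be computed in time and memory $(mM_d(a))^{O(1)}$.*

*Proof.* The cases $k=0$ and $k=d$ are immediate, so let $0<k<d$. For $c\in\mathcal F^{d-k}(A)$, let $\alpha=\alpha(c)\ge1$ be its number of occupied modes, and give it the weight

$$\tau(c)=\binom{k+\alpha-1}{k}^{-1}.$$

We claim that every $t\in\mathcal F^d(A)$ satisfies

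$$1\le\sum_{c\le t}\tau(c)\le k+1.\tag{4}$$

Arrange the photons of $t$ in stacks, one per mode, and give them independent uniform labels in $[0,1]$. Then repeat the following step $k$ times: among the photons on top of a stack, remove the one with the smallest label. Let $\pi(c)$ be the probability that the final state is $c$.

Fix $c\le t$. Let $R$ be the set of the $k$ photons lying above $c$, and $E$ the set of the $\alpha$ top photons of $c$. If every label in $R$ is below every label in $E$, the process removes exactly $R$. Hence

$$\pi(c)\ge\binom{k+\alpha}{k}^{-1}=\frac{\alpha}{k+\alpha}\,\tau(c)\ge\frac{\tau(c)}{k+1}.$$

Conversely, suppose that the process ends in $c$, and let $x$ be the photon with the largest label in $R$. When $x$ is removed, the top photon of every other nonempty stack has a larger label. That photon is not in $R$, so it is in $E$. The label of $x$ is therefore the largest in $R$, and is below the labels of all the photons of $E$ outside the stack of $x$. There are at least $\alpha-1$ such photons. For a fixed $x\in R$, this event has probability at most $\frac1k\binom{k+\alpha-1}{k}^{-1}$. Summing over $x$ gives $\pi(c)\le\tau(c)$.

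Since $\sum_{c\le t}\pi(c)=1$, these two bounds give (4).

Each cone has $M_k(a)$ elements, so summing the upper bound of (4) over $t$ gives $\sum_c\tau(c)\le(k+1)M_d(a)/M_k(a)$. The lower bound of (4) allows us to apply Lovász's theorem. The greedy algorithm runs in time polynomial in the size of the set system, and we assign each state to the first chosen cone containing it. ∎

For $d=n$ this table is too large to store. We therefore concatenate greedy covers of small blocks, as Dantsin et al. do for Hamming covering codes [17].

**Lemma 2 (Block Cover).** *Let $0\le k\le d\le n$ and $1\le g\le n$. The set $\mathcal F^d(A)$ has a cover of radius $k$ with at most $m^{O(g)}M_d(a)/M_k(a)$ entries. After a precomputation of time and memory $(mM_{\lfloor n/g\rfloor})^{O(1)}$, moving to the next entry or finding the owner of a state takes time $m^{O(1)}$. The implied constants are absolute.*

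*Proof.* Number the modes of $A$ from 1 to $a$, and put $d'=\lfloor d/g\rfloor$ and $k'=\lfloor k/g\rfloor$. Write $t$ as the sorted list $z_1\le\dots\le z_d$ of the modes of its photons, and set $z_0=1$. Cut this list into $g$ consecutive blocks of $d'$ photons, followed by a remainder of fewer than $g$ photons.

The *frame* of $t$ consists of the remainder and the values $z_{d'},z_{2d'},\dots,z_{(g-1)d'}$. There are at most $m^{2g}$ frames. The frame confines block $u$ to the interval of modes $[z_{(u-1)d'},z_{ud'}]$, where the right end is replaced by $a$ for $u=g$. The sizes $a_u$ of these intervals satisfy $\sum_u(a_u-1)=a-1$.

Cover the $d'$-photon states of each interval with radius $k'$ by Lemma 1. An entry of our list consists of a frame and one centre for each of its intervals. To obtain the state it holds, add the remainder and the $g$ centres, then delete the first $k-gk'$ photons. The owner of $t$ is the entry formed by its frame and the owners of its blocks. The state held by this entry has $d-k$ photons and is at most $t$.

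For a fixed frame, Lemma 1 and (1) bound the number of entries by $m^{O(g)}$ times

$$\prod_{u=1}^g\frac{M_{d'}(a_u)}{M_{k'}(a_u)}=\prod_{i=k'+1}^{d'}\prod_{u=1}^g\Big(1+\frac{a_u-1}{i}\Big)\le\prod_{i=k'+1}^{d'}\Big(1+\frac{a-1}{gi}\Big)^g\le\prod_{i=gk'+1}^{gd'}\Big(1+\frac{a-1}{i}\Big).$$

The first inequality is that of the arithmetic and geometric means. The last product equals $M_{gd'}(a)/M_{gk'}(a)$, which is at most $m^gM_d(a)/M_k(a)$ by (1).

We need one table for each interval size, each on at most $M_{\lfloor n/g\rfloor}$ states. The tables for all values of $d$ and $k$ together obey the stated bound. ∎

### 3.2 Computing the Amplitudes of One Cone

We represent a cone by the data that LO-SLAP attaches to a node of its lattice [10]. For a state $c$ with $n-k$ photons, let $W_c^{\bar J}$ be $W_c$ with the columns in $J$ deleted. Define the *residual polynomial*

$$Q_c(y)=\sum_{J\subseteq[n],\ |J|=k}\operatorname{Perm}\big(W_c^{\bar J}\big)\prod_{q\in J}y_q .$$

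It has $\binom nk$ coefficients, and $Q_t=P(t)$ when $|t|=n$. Laplace expansion along a row gives the first identity below. The second follows from it by the chain rule and Taylor's formula:

$$Q_{c+e_i}=\sum_{q=1}^n w_{iq}\frac{\partial Q_c}{\partial y_q},\qquad Q_c(W^{\mathsf T}x)=\sum_{|v|=k}P(c+v)\frac{x^v}{v!}.\tag{5}$$

**Lemma 3 (Operations on a Cone).** *Let $|c|=n-k$ with $k\le n/2$.*

*(a) $Q_c$ can be computed in time $m^{O(1)}2^n$ and memory $m^{O(1)}\binom nk$.*

*(b) Given $Q_c$ and a state $v$ with $|v|\le k$, $Q_{c+v}$ can be computed in time and memory $m^{O(1)}\binom nk$.*

*(c) Given $Q_c$ and a set $A$ of $a\ge n$ modes, the values $P(c+v)$ for all $v\in\mathcal F^k(A)$ can be computed in time and memory $m^{O(1)}M_k(a)$.*

*Proof.* (a) We use the split zeta transform of Björklund, Husfeldt, Kaski and Koivisto [18]. Ryser's formula reads

$$\operatorname{Perm}\big(W_c^{\bar J}\big)=\sum_{X\subseteq[n]\setminus J}\phi(X),\qquad\phi(X)=(-1)^{n-k-|X|}\prod_i\Big(\sum_{q\in X}w_{iq}\Big)^{c_i}.$$

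Choose $Y\subseteq[n]$ with $\frac12\binom nk<2^{|Y|}\le\binom nk$, and keep one accumulator for each $J$. For each $X_1\subseteq[n]\setminus Y$, tabulate $\sum_{X_2\subseteq Z}\phi(X_1\cup X_2)$ for all $Z\subseteq Y$, by summing over one element of $Y$ at a time. Then add the entry $Z=Y\setminus J$ to the accumulator of every $J$ disjoint from $X_1$. There are $2^{n-|Y|}$ passes, each of cost $m^{O(1)}\binom nk$, and they reuse the same memory.

(b) Apply the first identity of (5) once for each photon of $v$. As $k\le n/2$, no intermediate polynomial has more than $\binom nk$ coefficients.

(c) By (5), it suffices to expand $Q_c(W^{\mathsf T}x)$ for $x$ supported on $A$. Regard $Q_c$ as a form in $a$ variables, and pad the substitution matrix with zero rows to make it $a\times a$. Gaussian elimination factors this matrix into $O(a^2)$ substitutions. Each one either rescales a variable, possibly by zero, or adds a multiple of one variable to another. It sends a monomial to at most $k+1$ monomials, so it acts on the $M_k(a)$ coefficients in time $m^{O(1)}M_k(a)$. ∎

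### 3.3 `CONE_mem`: Trading Time for Memory

Expanding a whole cone by Lemma 3(c) would take too much memory. Algorithm 1 therefore covers each cone by smaller cones, of radius $r$, and expands these one at a time.

Its arguments are a set $A$ of $a\ge n$ modes, integers $d,j\ge0$, and a fixed state $f$ with $n-d-j$ photons. Its parameters satisfy $r\le k$, $k+j\le n/2$ and $1\le g\le n$. The arguments $f$ and $j$ are needed only in Section 3.4.

**Algorithm 1:** `Visit`$(A,f,d,j)$

```
k ← min(k,d);  r ← min(r,d)
for each entry c of the block cover of F^d(A) of radius k:
    compute Q_{f+c}                                     // Lemma 3(a)
    for each entry c' of the block cover of F^k(A) of radius r:
        compute Q_{f+c+c'}                              // Lemma 3(b)
        tabulate P(f+c+c'+v) for all v in F^{r+j}(A)    // Lemma 3(c)
        for each v in F^r(A):
            t ← c+c'+v
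            if c owns t and c' owns t−c: visit t
```

**Correctness.** A state $t\in\mathcal F^d(A)$ has exactly one owner $c$, and $t-c$ has exactly one owner $c'$. So $t$ is visited exactly once. At that moment the table contains $P(f+t+v)$ for every $v\in\mathcal F^j(A)$. Each of these values can be read in $O(j+1)$ steps (Section 4).

**Time Complexity.** Put $S=\binom n{k+j}+M_{r+j}(a)$, and suppose first that $d\ge k$. The outer loop runs $m^{O(g)}M_d(a)/M_k(a)$ times, and its first line costs $m^{O(1)}2^n$. The inner loop runs $m^{O(g)}M_d(a)/M_r(a)$ times in total. Each pass costs $m^{O(1)}S$, including the ownership tests. Lowering $k$ or $r$ to $d$ replaces the corresponding ratio by 1 and does not increase $S$. In all cases, the time after precomputation is therefore at most

$$m^{O(g)}\left[\Big(1+\frac{M_d(a)}{M_k(a)}\Big)2^n+\Big(1+\frac{M_d(a)}{M_r(a)}\Big)S\right],\tag{6}$$

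with an absolute constant in the exponent.

**Memory Complexity.** Only two residual polynomials and one table of amplitudes are kept at a time. The memory is $m^{O(1)}S$, plus the tables of Lemma 2.

**Proof of Theorem 1.** The algorithm `CONE_mem` runs `Visit`$([m],0,n,0)$ and outputs (2) at each visit. Take $r$ minimal with $M_r\ge\binom nk$. Since $M_k\ge\binom nk$, we have $r\le k$. Moreover $S\le2M_r$, and $S\le(m+1)\binom nk$ by (1). Thus (6) is at most $m^{O(g)}M_n(1+2^n/M_k)$.

By (1), the precomputation costs $m^{O(1)}(e(1+Cg))^{O(n/g)}$. For a large enough constant $g$, this is at most $n^{O(1)}2^{\eta n}\le n^{O(1)}\binom nk$. This proves the first assertion.

For the second, (1) shows that $k^*\ge\eta n$ for some $\eta>0$ depending only on $C$, and (3) gives $k^*\le n/2$. So we may take $k=k^*$. ∎

### 3.4 `CONE_fast`: Nearly Constant Time per Amplitude

The matrix $W$ has rank at most $n$. Choose a set $I$ of $n$ modes whose rows span its row space, and a set $B$ of $h$ other modes. Gaussian elimination gives an $h\times n$ matrix $V$ with $w_b=\sum_{i\in I}V_{bi}w_i$ for $b\in B$. The permanent is linear in each row, so

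$$P(t+e_b)=\sum_{i\in I}V_{bi}\,P(t+e_i)\qquad(|t|=n-1,\ b\in B).\tag{7}$$

The matrix $V$ does not depend on $t$, so these relations can be evaluated in large batches. We will obtain nearly all amplitudes in this way and call `Visit` for only a small fraction of the work.

#### 3.4.1 Moving Photons from $I$ to $B$

Let $\beta$ be the integer associated with $\varepsilon$ in Section 2.2.

**Lemma 4 (Extension).** *Suppose that $M_{\lfloor j/2\rfloor}(\min(n,h))\ge n^\beta$, and let $|t|=n-j$. From the values $P(t+v)$ for $v\in\mathcal F^j(I)$, one can compute those for $v\in\mathcal F^j(B)$ in time $O\big(jn^\varepsilon(1+n/h)^jM_j(h)\big)$. The memory and the precomputation of indices are $m^{O(j)}$.*

*Proof.* We compute $P(t+v)$ for all $v\in\mathcal F^j(I\cup B)$, by increasing number of photons in $B$. Suppose that the values with $i<j$ photons in $B$ are known. There are $L_i=M_i(h)M_{j-1-i}(n)$ states $v'\in\mathcal F^{j-1}(I\cup B)$ with $i$ photons in $B$. Form the $n\times L_i$ matrix $X_i$ whose column $v'$ is $(P(t+v'+e_q))_{q\in I}$. By (7), the product $VX_i$ contains every value with $i+1$ photons in $B$.

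One of $i$ and $j-1-i$ is at least $\lfloor j/2\rfloor$, so $L_i\ge n^\beta$. Cut $V$ into blocks of $n$ rows and $X_i$ into blocks of $n^\beta$ columns, padding with zeros. The product then costs $O(n^\varepsilon(n+h)L_i)$. Moving its entries costs $O((n+h)L_i)$ (Section 4). Finally,

$$(n+h)\sum_{i<j}L_i=(n+h)M_{j-1}(n+h)\le jM_j(n+h)\le j(1+n/h)^jM_j(h).\qquad∎$$

#### 3.4.2 The Algorithm

Assume the hypotheses of Theorem 2, so that $\log\log n\le\ell=O(\log n)$. Set

$$g=\ell^3,\qquad \mu=n/g,\qquad h=\lfloor m/g\rfloor,\qquad j=Kg,$$

where the integer constant $K$ is fixed below. We have $\theta\mu/2\le h\le\theta\mu$, $j=O(\log^3n)$ and $\mu=\Omega(n/\log^3n)$.

Since $g\to\infty$ and $m\ge(1+\delta)n$, we have $h\le m-n$, so the set $B$ exists. Put $A=[m]\setminus B$, which contains $I$, and $a=m-h$. In `Visit`, take $k=k(a)$ and take $r$ minimal with $M_r(a)\ge\binom nk$. Then $r\le k$, and $k+j\le n/2$ by (3). The hypothesis of Lemma 4 also holds, because

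$$M_{\lfloor j/2\rfloor}(\min(n,h))\ge\Big(\frac n{2gj}\Big)^{\lfloor j/2\rfloor}\quad\text{and}\quad j\to\infty.$$

We group the outputs by their number $\nu$ of photons in $B$, and call $\nu$ *regular* if $j\le\nu\le5\mu$.

**Algorithm 2:** `CONE_fast`

```
for ν = 0 to n:
    if ν is regular:
        for each centre f of the greedy cover of F^ν(B) of radius j:
            for each t visited by Visit(A, f, n−ν, j):
                read P(f+t+v) for all v in F^j(I)
                compute P(f+t+v) for all v in F^j(B)     // Lemma 4
                output the amplitude of f+t+v whenever f owns f+v
    else:
        for each f in F^ν(B):
            for each t visited by Visit(A, f, n−ν, 0):
                output the amplitude of f+t
```

**Correctness.** An output splits uniquely into a state on $A$ and a state on $B$. In the regular case, the state on $B$ has exactly one owner. In both cases, each call to `Visit` reaches the state on $A$ exactly once. Every amplitude is therefore output exactly once.

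#### 3.4.3 Complexity of `CONE_fast`

**Counting the Outputs.** The number of outputs with a given $\nu$ is $N_\nu=M_\nu(h)M_{n-\nu}(a)$, and $\sum_\nu N_\nu=M_n$. We show that

$$2^nM_\nu(h)\le0.8^nM_n\ \text{ for all }\nu,\qquad N_\nu\le2^{-\Omega(\mu)}M_n\ \text{ for irregular }\nu.\tag{8}$$

Let $\psi(x)=(1+x)/(0.1+x)$, which is decreasing and log-convex for $x\ge0$. We have $h\le m/10$, and the mean of $i/m$ over $0\le i<n$ is below $1/2$. Jensen's inequality gives

$$\frac{M_n}{M_\nu(h)}\ge\frac{M_n}{M_n(h)}=\prod_{i<n}\frac{m+i}{h+i}\ge\prod_{i<n}\psi(i/m)\ge\psi(1/2)^n=2.5^n.$$

This is the first bound. For the second, consider the ratio

$$\frac{N_{\nu+1}}{N_\nu}=\frac{h+\nu}{\nu+1}\cdot\frac{n-\nu}{a-1+n-\nu}.$$

- If $\nu\ge4\mu$, the first factor is at most $1+\theta/4$. The second is at most $1/(1+0.8\theta)$, since $a-1\ge0.8m$. The ratio is thus below $0.7$, and $N_\nu\le0.7^{\mu-1}M_n$ for $\nu>5\mu$.
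- If $\nu+1\le\mu/16$, the first factor is at least $8\theta$ and the second is at least $1/(4\theta)$. The ratio is thus at least 2, and $N_\nu\le2^{j+1-\mu/16}M_n$ for $\nu<j$.

As $j=o(\mu)$, this proves (8).

**Cost of One Call to `Visit`.** By (3), $n/k\le\log m$. Since $m^r\ge\binom nk\ge2^k$, we also have $r\ge n/\log^2m$. Put $\Lambda=2\theta\log^2m$. Increasing $k$ by one multiplies $\binom nk$ by at most $n/k\le\Lambda$. Increasing $r$ by one multiplies $M_r(a)$ by at most $1+m/r\le\Lambda$. Hence

$$S\le2\Lambda^jM_r(a),\qquad M_r(a)\le m\binom nk\le m2^n.\tag{9}$$

Substituting these bounds and $M_k(a)\ge2^n$ into (6), a call takes time at most

$$m^{\gamma g}\Lambda^j\big(2^n+M_d(a)\big)\tag{10}$$

for an absolute constant $\gamma$. The same bound holds with $j$ replaced by 0. We now fix $K=\lceil2C\gamma\rceil+2$.

**Time Complexity.** Apart from the precomputation, which is bounded in the next paragraph, there are three contributions.

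*Irregular values of $\nu$.* By (8) and (10), they take total time

$$m^{O(g)}\sum_{\nu\text{ irregular}}\big(2^nM_\nu(h)+N_\nu\big)\le m^{O(g)}2^{-\Omega(\mu)}M_n=o(M_n),$$

since $g\log m=O(\log^4n)$.

*Calls to `Visit` for regular $\nu$.* By Lemma 1, there are at most $\Gamma M_\nu(h)/M_j(h)$ centres $f$, where $\Gamma=(j+1)(1+j\ln m)$ is polylogarithmic in $n$. By (8) and (10), the calls take total time at most

$$\Gamma m^{\gamma g}\frac{\Lambda^j}{M_j(h)}\sum_\nu\big(2^nM_\nu(h)+N_\nu\big)\le2\Gamma m^{\gamma g}\Big(\frac{\Lambda j}{h}\Big)^jM_n.$$

Now $\Lambda j/h\le4gj\log^2m/n\le n^{-1/2}$. Our choice of $K$ gives $m^{\gamma g}n^{-j/2}\le n^{-g}$, so this contribution is also $o(M_n)$.

*Extensions.* There are at most $\Gamma M_n/M_j(h)$ visits with regular $\nu$. The bound of Lemma 4 also covers the reading and output steps of a visit (Section 4). These visits therefore take total time

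$$O\big(\Gamma j\,n^\varepsilon(1+n/h)^j\big)\,M_n,\qquad\text{where }(1+n/h)^j\le(1+2g/\theta)^{Kg}.$$

If $\theta\ge g^2$, the last expression is at most $e^{2K}$. Otherwise $2^{\ell-1}<\ell^6\log n$, so $\ell=O(\log\log n)$ and the expression is $\exp(O((\log\log n)^4))$. In both cases it is $n^{o(1)}$.

The total time is $n^{\varepsilon+o(1)}M_n$. Running the algorithm with $\varepsilon/2$ in place of $\varepsilon$ gives the time bound of Theorem 2.

**Memory Complexity.** Every greedy cover that we compute, including those inside Lemma 2, involves at most $5\mu$ photons. By (1), the time and memory of these computations are polynomial in

$$m\,\big(e(1+g\theta)\big)^{5\mu}=2^{O(\mu\ell)}=2^{O(n/\ell^2)}.$$

This is $o(M_n)$, since $M_n\ge2^n$. Lemma 4 uses memory $m^{O(j)}=2^{O(\log^4n)}$. By (9), `Visit` uses memory $2^{O(\log^4n)}\binom nk$.

It remains to compare $k=k(a)$ with $k^*$. We have

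$$M_{k^*}(a)\ge(a/m)^{k^*}M_{k^*}\ge(1-1/g)^n2^n\ge2^{n-2\mu}.$$

By (1), $M_{i+1}(a)\ge2M_i(a)$ for $i\le a-2$. Hence $k^*\le k\le k^*+\lceil2\mu\rceil$, and (3) gives

$$\binom nk\le\binom n{k^*}(\log m)^{\lceil2\mu\rceil}=\binom n{k^*}2^{O(n/\ell^2)}.$$

This completes the proof of Theorem 2. ∎

## 4 Implementation

Outside the extensions, we can afford time $m^{O(1)}$ to find the lexicographic index of a state or a subset. Inside them, accesses must be cheaper. The following structures are built once and provide the access times used above.

**Successor Tables.** For each state $v$, we store the addresses of the states $v+e_i$. These are the parent pointers of SLOS [9] with their direction reversed. Building such a table costs $m^{O(1)}$ per state.

`Visit` uses a table on $A$ for states with $r$ to $r+j$ photons, whose size is $m^{O(1)}S$. To read $P(f+t+v)$, it starts from the address of $t-c-c'$ and follows one pointer for each photon of $v$. Reading all the values with $v\in\mathcal F^j(I)$ takes $O(jM_j(n))$ steps.

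Lemma 4 uses a table from $\mathcal F^{j-1}(I\cup B)$ to $\mathcal F^j(I\cup B)$, sorted by the number of photons in $B$. Each entry of $X_i$ or $VX_i$ is then moved in constant time.

**Owner Lists and Normalisation.** For each centre $f$ on $B$, we store the list of the states $f+v$ that it owns. Each comes with the address of $v$ and the factor $1/\sqrt{(f+v)!}$.

The remaining factor in (2) is $1/\sqrt{s!\,t!}$, where $t$ is the visited state on $A$. It is computed once per visit in $O(m)$ steps, and $m\le M_j(h)$. Each amplitude is then normalised and output in constant time, with pointers to $t$ and $f+v$.

## 5 Performance

| Method | Time | Memory |
|---|---|---|
| Separate permanents [6, 7, 9] | $\Omega\big(\binom{2m+n-1}{n}\big)$ | polynomial |
| SLOS [9] | $O(nM_n)$ | $O(M_n)$ |
| LO-SLAP, full traversal [10] | $2n\sum_{i=1}^n\binom{n-1}{i-1}M_i$ | $2^n$ |
| `CONE_mem`, $n\le m\le Cn$ | $n^{O(1)}M_n$ | $n^{O(1)}\binom n{k^*}$ |
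| `CONE_fast`, $(1+\delta)n\le m\le n^C$ | $O(n^\varepsilon M_n)$ | $\binom n{k^*}2^{o(n)}$ |

*Table 1: Cost of enumerating all output amplitudes.*

### 5.1 Time

`CONE_fast` saves a factor $n^{1-\varepsilon}$ over SLOS, and no algorithm can be faster than it by more than $O(n^\varepsilon)$. The saving remains if all amplitudes are stored as they are produced. Using only Strassen's algorithm [19] in Lemma 4 already gives time $O(n^{0.81}M_n)$.

The operation count of LO-SLAP is always at least $2nM_n$. For fixed $\theta$, it is exponentially larger than $M_n$. For example, it grows as $5.83^n$ at $m=n$ [10], where $M_n$ grows as $4^n$.

### 5.2 Memory Usage

For fixed $\theta$, Stirling's formula gives $k^*=(\kappa+o(1))n$, where $\kappa$ solves

$$\theta\log(1+\kappa/\theta)+\kappa\log(1+\theta/\kappa)=1.$$

Our memory is then $2^{(H(\kappa)+o(1))n}$, with $H$ the binary entropy. The left-hand side increases with both $\kappa$ and $\theta$. Each bound on $\kappa$ in Table 2 can therefore be checked by substitution, and remains valid for all larger $\theta$.

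| $m/n$ | $\kappa$ at most | SLOS | LO-SLAP | This paper |
|---|---|---|---|---|
| 1 | 0.294 | 4 | 2 | **1.84** |
| 2 | 0.210 | 6.75 | 2 | **1.68** |
| 3 | 0.181 | 9.48 | 2 | **1.61** |
| 10 | 0.130 | 28.5 | 2 | **1.48** |

*Table 2: Base of the exponential growth of the memory in $n$. The last column is rounded up.*

For growing $\theta$, (1) gives $M_k\ge\theta^k$ for $k\le n$, so $k^*\le\lceil n/\log\theta\rceil$. Theorem 2 then gives memory

$$2^{O(n\log\log\theta/\log\theta)}.$$

This is subexponential whenever $m/n\to\infty$. At $m=n^2$, for instance, it is $2^{O(n\log\log n/\log n)}$.

### 5.3 Limitations

We report no implementation or benchmark. The polynomial factors in Theorem 1 are large, and Theorem 2 improves on SLOS only for very large $n$. The analysis assumes exact arithmetic and does not address rounding errors.

At $m=n$ we improve the memory but not the time of SLOS. The rows of $W$ can then be independent, so (7) is unavailable.

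## 6 Conclusion

When the number of modes is polynomial and at least $(1+\delta)n$, the full output of a linear optical circuit can be enumerated with $O(n^\varepsilon)$ operations per amplitude. The memory needed is exponentially below $2^n$, and is subexponential when $m/n\to\infty$. This shows that the memory of SLOS can be reduced exponentially while its running time also decreases.

We do not know whether the factor $n^\varepsilon$ can be removed, whether the time of SLOS can be improved at $m=n$, or whether subexponential memory is compatible with polynomial time per amplitude for fixed $m/n$.
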